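\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathtt M}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\Id}{{\rm Id}}
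\newcommand{\ad}{{\rm ad}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title[A short proof of reducibility on a Zoll manifold]{A short proof of reducibility for the Schr\"odinger equation on a Zoll manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reducibility theorem of Feola, Gr\'ebert and Nguyen for the Schr\"odinger equation on a Zoll manifold with a small, time quasi-periodic, pseudo-differential perturbation of order at most $1/2$. The regularization is a single conjugation, found as a fixed point, and the KAM iteration needs no tame estimates. On round spheres we obtain the original statement in full. On a general Zoll manifold two of its clauses are false. We give counterexamples to both, and prove the theorem with these two clauses corrected.
\end{abstract}

\maketitle
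\tableofcontents

\section{Introduction}

Let $(\M,g)$ be a Zoll manifold of dimension $n$, that is, a compact connected Riemannian manifold whose geodesics are all closed with period $2\pi$. Let $\Delta\ge0$ be its Laplacian, and let $\A_m$ be the space of pseudo-differential operators on $\M$ with symbols in $S^m_{1,0}$. We study
\begin{equation}\label{LS}\tag{LS}
\ii\pa_tu=\Delta u+\e W(\om t)u,\qquad t\in\R,
\end{equation}
where $\om\in[1/2,3/2]^d$ and $W\in C^\infty(\T^d,\A_\delta)$ is Hermitian. The problem is to remove the time dependence by a quasi-periodic change of unknown.

The eigenvalues of $\Delta$ form clusters. These are labelled by an operator $K\in\A_1$ which commutes with $\Delta$ and has spectrum in $\{1,2,\dots\}$ (see \S\ref{sec:spec}). On a round sphere each cluster is a single eigenvalue, so that $\Delta$ is a function of $K$. We norm the Sobolev space $H^s$ by $\|K^su\|_{L^2}$ and write $\delta_-=\max(-\delta,0)$.

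\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, $\delta\le1/2$, and let $W\in C^\infty(\T^d,\A_\delta)$ be Hermitian. Set
\[
\theta=1\ \text{ if $\Delta$ is a function of $K$ or if $d=1$},\qquad
\theta=\frac1{6n+5+2\delta_-}\ \text{ otherwise}.
\]
There are positive constants $\e_0$, $C$ and $(C_s)_{s\ge0}$ such that for $0<\e\le\e_0$ there is a closed set $\cO_\e\subset[1/2,3/2]^d$ with
\begin{equation}\label{measure}
\meas\big([1/2,3/2]^d\setminus\cO_\e\big)\le C\e^{\theta\alpha}
\end{equation}
and the following property. For $\om\in\cO_\e$ there are a Hermitian operator $Z\in\A_\delta$ commuting with $K$, and operators $\Psi(\vphi)$, $\vphi\in\T^d$, such that:
\begin{itemize}
\item $\Psi(\vphi)$ is unitary on $L^2(\M)$;
\item whenever $|s'|\le s$,
\begin{align}
\|\e Z\|_{\cL(H^{s'},H^{s'-\delta})}&\le C_s\e,\label{estZ}\\
\|\Psi(\vphi)^{\pm1}-\Id\|_{\cL(H^{s'},H^{s'-\delta})}&\le C_s\e^{1-\alpha},\label{estPsi}\\
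\|\Psi(\vphi)^{\pm1}\|_{\cL(H^{s'})}&\le1+C_s\e^{1-\alpha};\label{estPsi2}
\end{align}
\item for every $s\in\R$, a function $u\in C(\R,H^s)$ solves \eqref{LS} if and only if $v(t)=\Psi(\om t)u(t)$ solves
\begin{equation}\label{red}
\ii\pa_tv=\Delta v+\e Zv.
\end{equation}
\end{itemize}
\end{theorem}

The flow of \eqref{red} is an isometry of every $H^s$, which gives the usual consequence.

\begin{corollary}
For $\om\in\cO_\e$ and $s\in\R$, the solutions of \eqref{LS} with data in $H^s$ satisfy
$\|u(t)\|_{H^s}\le(1+C_{|s|}\e^{1-\alpha})^2\|u(t')\|_{H^s}$ for all $t,t'\in\R$.
\end{corollary}

Theorem \ref{thm:main} is to be compared with Theorem 1.1 of Feola, Gr\'ebert and Nguyen \cite{FGN}.\footnote{We refer to the arXiv version. We read its bound $C\e$ on the normal form as a bound on $\e Z$, and its bound $1+C\e^{1-\alpha}$ as applying to each of $\Psi^{\pm1}$. We read its symbol classes as $S^m_{1,0}$, so that $\A_m\subset\A_{m'}$ for all real $m\le m'$, as its proof requires.} When $\Delta$ is a function of $K$, it contains that statement in full. It also gives a little more, since $\e_0$, $\cO_\e$, $Z$ and $\Psi$ do not depend on $s$, and all real $s$ are allowed.

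On a general Zoll manifold, \cite{FGN} asserts in addition that $[Z,\Delta]=0$ and that \eqref{measure} holds with $\theta=1$. We do not prove these two assertions, because \emph{each of them is false}. Appendix \ref{app} gives counterexamples on a Zoll surface of revolution, for every $\delta\le1/2$. The argument of \cite{FGN} does not establish them either. Its Theorems 3.1 and 4.1 give commutation with $K$ only. The estimate in its Lemma 3.3 omits the inverse of the Diophantine constant, a factor which reappears at each step of the regularization when the clusters have positive width. We do not claim that our value of $\theta<1$ is optimal.

\medskip

KAM methods for reducibility go back to Kuksin \cite{Kuk}; see \cite{BG} for unbounded perturbations in one dimension and \cite{EK} for bounded ones on tori. The plan of regularizing first and running a KAM scheme afterwards comes from Baldi, Berti and Montalto \cite{BBM}. That a smoothing remainder can pay for very weak non-resonance conditions was used in \cite{BBHM,BLM}. Spheres are treated in \cite{FG} for $\delta<1/2$ under a parity condition. The closest work is \cite{FGN}, which contains the only earlier proof known to us. We keep its two steps, but we use none of its lemmas.

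Two further ideas are borrowed. The averaging along the flow of $K$ is due to Weinstein \cite{Wei} and Colin de Verdi\`ere \cite{CdV}, and we use it in the form given in \cite{BGMR}. Slowly convergent KAM schemes were proposed by R\"ussmann \cite{Rus} and streamlined, with weighted Fourier norms, by P\"oschel \cite{Po1,Po2}. Section \ref{sec:kam} is written in their spirit.

\medskip
\noindent{\bf Scheme of the proof.}
In Section \ref{sec:reg} we remove the time dependence up to a smoothing remainder. In \cite{FGN} two kinds of conjugation alternate, and orders, semi-norms and regularity in $\vphi$ are followed through all of them. Here there is one conjugation. Its generator solves a fixed point equation, and the map in that equation lowers the order of differences by $1/2$. Borel's lemma then gives a solution modulo smoothing operators, with no smallness condition and no index to follow.

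In Section \ref{sec:kam} we remove the remainder. We give each matrix entry a weight $w$ which also grows along the diagonal, so that each step involves only finitely many small divisors. At scale $N$ we measure the remainder with the weight $\max(w,N)^b$. In this norm the part left untouched by a step does not grow when $N$ is doubled, and commutation with the generator is a bounded operator. Each step therefore multiplies the norm by at most $1+O(1/N)$. This one inequality replaces the tame estimates and the superexponential scheme in two norms of \cite{FGN}.

Section \ref{sec:proof} combines the two steps. The appendix is not used in the proof.

\medskip
\noindent{\bf Notation.}
Constants never depend on $\e$, $\om$ or $\vphi$. We write $\ad_SA=[S,A]$, and $\hat A(l)$, $l\in\Z^d$, for Fourier coefficients in $\vphi$. The Lipschitz constant with respect to $\om$ is denoted by $\Lip$. We set $D=-\ii\om\cdot\pa_\vphi$ and $L_0=D+\Delta$. Identities involving $D$ are identities between operators on $C^\infty(\T^d\times\M)$.

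\section{Functional setting}

\subsection{Spectral decomposition}\label{sec:spec}
By \cite{CdV} there are $\lambda\in\R$ and commuting self-adjoint classical operators $K\in\A_1$ and $Q\in\A_0$, where $K$ has principal symbol $|\xi|$ and integer spectrum, such that
\begin{equation}\label{KQ}
\Delta=(K+\lambda)^2+Q.
\end{equation}
Let $E_k=\ker(K-k)$, let $P_k$ be the orthogonal projector on $E_k$, and let $\Delta_k$ be the restriction of $\Delta$ to $E_k$. We may assume that $K\ge1$ and that, for some $c_0>0$,
\begin{equation}\label{gap}
\operatorname{dist}(\operatorname{spec}\Delta_k,\operatorname{spec}\Delta_{k'})\ge c_0(k+k')\qquad(k\ne k').
\end{equation}
Indeed, if this fails we replace $K$ by $\max(K,k_0)$ with $k_0$ large, which changes $K$ and $Q$ by smoothing operators. On the round sphere, $E_k$ is the space of spherical harmonics of degree $k-1$, and no such change is needed. Weyl's law gives
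\begin{equation}\label{weyl}
\sum_{k\le N}\dim E_k\le CN^n.
\end{equation}
For a $\vphi$-dependent operator $A$ we set
\[
\overline A=\sum_kP_kAP_k=\frac1{2\pi}\int_0^{2\pi}e^{\ii tK}Ae^{-\ii tK}dt,
\qquad
\langle A\rangle=\frac1{(2\pi)^d}\int_{\T^d}\overline A\,d\vphi.
\]
Thus $A=\langle A\rangle$ means that $A$ commutes with $K$ and does not depend on $\vphi$.

\subsection{Pseudo-differential operators}
We use the following textbook facts \cite{Ho,Tay}.
\begin{itemize}
\item[(P1)] The Fr\'echet space $\A_m$ embeds continuously in $\cL(H^s,H^{s-m})$. Product and commutator are continuous from $\A_m\times\A_{m'}$ to $\A_{m+m'}$ and $\A_{m+m'-1}$ respectively. Moreover $\A_{-\infty}:=\bigcap_m\A_m=\bigcap_s\cL(H^{-s},H^s)$, with the same topology.
\item[(P2)] (Egorov's theorem.) The map $(t,A)\mapsto e^{\ii tK}Ae^{-\ii tK}$ is continuous from $\R\times\A_m$ to $\A_m$.
\item[(P3)] The map $f\mapsto f(K)$ is continuous from the symbol class $S^m(\R)$ to $\A_m$.
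\item[(P4)] A Hermitian $S\in\A_1$ is essentially self-adjoint on $C^\infty(\M)$, and $e^{\ii tS}$ is a strongly continuous group on every $H^s$.
\end{itemize}
Fix a real function $\chi\in C_c^\infty(-2,2)$ equal to $1$ near $0$. By (P3),
\begin{equation}\label{cut}
1-\chi(tK)\ \text{ is $O(1)$ in $\A_0$ and $O(t^{1/2})$ in $\A_{1/2}$},\qquad 0<t\le1.
\end{equation}

For $0<\e\le1$ we set
\begin{equation}\label{param}
\gamma=\e^{\theta\alpha},\qquad h=1\ \text{ if }\theta=1,\qquad h=\gamma^2\ \text{ if }\theta<1,
\end{equation}
and
\[
\cO_0=\{\om\in[1/2,3/2]^d:\ |\om\cdot l|\ge\gamma|l|^{-d}\ \text{ for all }l\ne0\}.
\]
The complement of $\cO_0$ in the cube has measure at most $C\gamma\sum_{l\neq0}|l|^{-d-1}\le C'\gamma$.

\begin{definition}
Consider a family $A=A(\e,\om,\vphi)$, defined for $0<\e\le1$ and $\om\in\cO_0$. It is \emph{controlled} in a Fr\'echet space of functions of $\vphi$ if, for every semi-norm of that space, $\sup_\om\|A\|+\gamma\Lip A$ is bounded independently of $\e$. We denote by $\F_m$ the Fr\'echet space of families controlled in $C^\infty(\T^d,\A_m)$, and put $\F_{-\infty}=\bigcap_m\F_m$.
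\end{definition}

The rules (P1) for products and commutators pass to the spaces $\F_m$. These spaces are stable under $\om\cdot\pa_\vphi$ and, by (P2), under $A\mapsto\overline A$ and $A\mapsto\langle A\rangle$. Given $A_j\in\F_{m-j/2}$, we write $A\sim\sum_{j\ge0}A_j$ if $A-\sum_{j<q}A_j\in\F_{m-q/2}$ for every $q\ge0$.

\begin{lemma}[Borel]\label{borel}
Given $A_j\in\F_{m-j/2}$, there is $A\sim\sum A_j$. It can be taken Hermitian if the $A_j$ are.
\end{lemma}

\begin{proof}
The family $A_j'=(1-\chi(t_jK))A_j$ differs from $A_j$ by an element of $\F_{-\infty}$. By \eqref{cut} it tends to $0$ in $\F_{m-(j-1)/2}$ as $t_j\to0$. Choose $t_j$ so that its first $j$ semi-norms in each $\F_{m-q/2}$, $0\le q<j$, are at most $2^{-j}$. Then $\sum_{j>q}A_j'$ converges in $\F_{m-q/2}$ for every $q$. Take $A=\sum A_j'$, or its Hermitian part.
\end{proof}

\subsection{Conjugation rules}

\begin{lemma}\label{flow}
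Let $S\in\F_m$ be Hermitian, with $m\le1/2$. Uniformly for $|t|\le1$:
\begin{itemize}
\item[(i)] $\|e^{\ii tS}\|_{\cL(H^s)}\le e^{C_s|t|}$ and $\|e^{\ii tS}-\Id\|_{\cL(H^s,H^{s-m})}\le C_s|t|$;
\item[(ii)] $e^{\ii tS}$ is controlled in $C^a(\T^d,\cL(H^s,H^{s-a-1}))$ for all $a\in\N$ and $s\in\R$.
\end{itemize}
Moreover, for $A\in\F_{m'}$,
\begin{equation}\label{lie}
e^{\ii S}Ae^{-\ii S}\sim\sum_{p\ge0}\frac{\ad_{\ii S}^pA}{p!},\qquad
\int_0^1e^{\ii tS}Ae^{-\ii tS}dt\sim\sum_{p\ge0}\frac{\ad_{\ii S}^pA}{(p+1)!}.
\end{equation}
\end{lemma}

\begin{proof}
For $u(t)=e^{\ii tS}u_0$ with $u_0$ smooth,
\[
\tfrac{d}{dt}\|K^su\|_{L^2}^2=2\operatorname{Re}(\ii[K^s,S]u,K^su)_{L^2},
\]
and $[K^s,S]K^{-s}\in\F_0$. Gronwall's lemma gives the first bound in (i).\footnote{The same computation applies to $(1+\Delta)^{s/2}$ or $(1+K^2)^{s/2}$ in place of $K^s$. Hence \eqref{estPsi2} also holds for the corresponding norms.} The second follows from Duhamel's formula
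\[
e^{\ii tS}-e^{\ii tS'}=\ii\int_0^te^{\ii rS}(S-S')e^{\ii(t-r)S'}dr
\]
with $S'=0$. The same formula shows that a derivative in $\vphi$, or a difference in $\vphi$ or $\om$, inserts one derivative or difference of $S$ between two flows. Each such factor has order at most $1$, and (ii) follows by induction on $a$.

Let $F$ be one of the left-hand sides in \eqref{lie}. Let $F_q$ be the sum of the first $q$ terms of its series, and let $F'$ be an asymptotic sum given by Lemma \ref{borel}. By Taylor's formula,
\[
F-F_q=\int_0^1c_q(t)\,e^{\ii tS}(\ad_{\ii S}^qA)e^{-\ii tS}dt
\]
with a polynomial $c_q$. Both $\ad_{\ii S}^qA$ and $F'-F_q$ belong to $\F_{m'-q/2}$. Given $a$ and $s$, take $q$ large. Then (ii) shows that $F-F'$ is controlled in $C^a(\T^d,\cL(H^{-s},H^s))$. Since $a$ and $s$ are arbitrary, $F-F'\in\F_{-\infty}$.
\end{proof}

For $L=D+H$, differentiating $e^{\ii tS}Le^{-\ii tS}$ in $t$ gives
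\begin{equation}\label{conj}
e^{\ii S}Le^{-\ii S}=L+\int_0^1e^{\ii tS}\,\ii[S,L]\,e^{-\ii tS}dt.
\end{equation}

\subsection{Linear operators and matrices}\label{sec:mat}
Let $\beta>0$, and let $A(\om,\vphi)$ be defined for $\om$ in a set $\cO$. For $x=(l,k,k')$ put
\[
A_x=P_k\hat A(l)P_{k'},\qquad |A_x|=\sup_\cO\|A_x\|+\beta\Lip A_x,
\]
where both terms refer to the Hilbert--Schmidt norm. Define
\begin{equation}\label{norm}
w(x)=2+|l|+|k-k'|+h(k+k'),\qquad
\|A\|_{b,N}=\sum_x\max(w(x),N)^b\,|A_x|
\end{equation}
for $b\ge0$ and $N\ge1$, and write $\|A\|_b=\|A\|_{b,1}$.

The block $(AB)_x$ is the sum of the products $A_{x_1}B_{x_2}$ with $x_1=(l_1,k,j)$ and $x_2=(l-l_1,j,k')$. For these indices,
\[
w(x)\le w(x_1)+w(x_2)\le w(x_1)w(x_2).
\]
Hence $\|\cdot\|_b$ is a Banach algebra norm. If $w(x_1)\le2N$, then $\max(w(x),2N)\le2\max(w(x_2),2N)$, and likewise with $x_1,x_2$ exchanged. Therefore
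\begin{equation}\label{adbound}
\|[S,A]\|_{b,2N}\le2^{b+1}\|S\|_0\|A\|_{b,2N}\qquad\text{if }S_x=0\text{ for }w(x)>2N.
\end{equation}
Directly from the definition,
\begin{equation}\label{scale}
\|A\|_b\le N^{-b'}\|A\|_{b+b',N}\quad(b'\ge0),\qquad \|A\|_{b,2N}\le2^b\|A\|_{b,N}.
\end{equation}
Finally $|l|$, $k/k'$, $k'/k$ and $hk$ are all at most $w(x)$. So for $\rho\ge0$ and any multi-index $a$,
\begin{equation}\label{op}
\|\pa_\vphi^aA(\vphi)\|_{\cL(H^s,H^{s+\rho})}\le h^{-\rho}\|A\|_{|a|+|s|+\rho}.
\end{equation}

\section{Regularization procedure}\label{sec:reg}

\begin{theorem}[Regularization]\label{thm:reg}
There are Hermitian families $\Sigma,Z_0,G\in\F_\delta$ and $R\in\F_{-\infty}$ such that, with $S=\e\gamma^{-1}\Sigma$,
\begin{equation}\label{reg}
e^{\ii S}(L_0+\e W)e^{-\ii S}=L_0+\e\big(Z_0+\chi(hK)G+R\big).
\end{equation}
They satisfy $Z_0=\langle Z_0\rangle$, $G=\overline G$, $\langle G\rangle=\langle R\rangle=0$, and
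\begin{equation}\label{Zlip}
Z_0-\langle W\rangle\in\F_0.
\end{equation}
\end{theorem}

The term $\chi(hK)G$ has finite rank and will be treated as part of the remainder.

\subsection{The homological equation}
Put $\cN Y=\langle Y\rangle+\chi(hK)(\overline Y-\langle Y\rangle)$. By \eqref{cut}, $\cN$ maps each $\F_m$ to itself.

\begin{lemma}\label{homo}
There are linear maps $\Gamma$ and $\cE$, preserving Hermitian families, such that $\Gamma\F_m\subset\F_m$ and $\cE\F_m\subset\F_{m-1/2}$ for every $m$, and
\begin{equation}\label{eq:homo}
\ii\gamma^{-1}[\Gamma Y,L_0]=\cN Y-Y+\cE Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\in\F_m$ and $Y'=Y-\overline Y$. The family $X=\frac1{2\pi}\int_0^{2\pi}t\,e^{\ii tK}Ye^{-\ii tK}dt$ belongs to $\F_m$ by (P2). Integration by parts gives $\ii[K,X]=Y'$. Hence $S_1=\frac14(K^{-1}X+XK^{-1})\in\F_{m-1}$ satisfies
\[
\ii[K^2,S_1]=\tfrac14\big(2Y'+KY'K^{-1}+K^{-1}Y'K\big)\in Y'+\F_{m-1}.
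\]
Both $[D,S_1]$ and $[\Delta-K^2,S_1]$ lie in $\F_{m-1}$. So
\begin{equation}\label{S1}
\ii[L_0,S_1]\in Y-\overline Y+\F_{m-1}.
\end{equation}

Next let
\[
S_2=\sum_{l\ne0}\frac{\gamma}{\ii\,\om\cdot l}\,\overline{\hat Y(l)}\,e^{\ii l\cdot\vphi},
\]
where the bar is the average of \S\ref{sec:spec}. On $\cO_0$ the function $\gamma/(\om\cdot l)$ is bounded by $|l|^d$, and $\gamma$ times its Lipschitz constant is at most $|l|^{2d+1}$. Thus $S_2\in\F_m$. It commutes with $K$, so \eqref{KQ} gives
\begin{equation}\label{S2}
\ii\gamma^{-1}[L_0,S_2]=\overline Y-\langle Y\rangle+\ii\gamma^{-1}[Q,S_2].
\end{equation}
Set $\Gamma Y=\gamma S_1+(1-\chi(hK))S_2$, and define $\cE$ by \eqref{eq:homo}. By \eqref{S1} and \eqref{S2}, it remains to check that
\[
\gamma^{-1}(1-\chi(hK))[Q,S_2]\in\F_{m-1/2}.
\]
If $\Delta$ is a function of $K$, the commutator vanishes. If $d=1$, then $|\om l|\ge1/2$ and $\gamma^{-1}S_2\in\F_m$. In the remaining case $h=\gamma^2$, so $\gamma^{-1}(1-\chi(hK))\in\F_{1/2}$ by \eqref{cut}, while $[Q,S_2]\in\F_{m-1}$.
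\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
For a Hermitian $Y\in\F_\delta$ let
\[
S=\e\gamma^{-1}\Gamma Y,\qquad B=\cN Y-Y+\cE Y.
\]
Since $\e\le\gamma$, both $Y\mapsto S$ and $Y\mapsto B$ are linear maps preserving every $\F_m$. By \eqref{conj} and \eqref{eq:homo},
\[
e^{\ii S}(L_0+\e W)e^{-\ii S}=L_0+\e F(Y),\qquad
F(Y)=e^{\ii S}We^{-\ii S}+\int_0^1e^{\ii tS}Be^{-\ii tS}dt.
\]
We want $F(Y)=\cN Y$ modulo $\F_{-\infty}$. In other words we want a fixed point, modulo $\F_{-\infty}$, of
\[
T(Y):=F(Y)+Y-\cN Y\ \sim\ W+\cE Y+\sum_{p\ge1}\ad_{\ii S}^p\Big(\frac W{p!}+\frac B{(p+1)!}\Big).
\]
The expansion comes from \eqref{lie}. The map $T$ preserves the Hermitian families of $\F_\delta$, and for $m\le\delta$
\begin{equation}\label{contr}
Y-Y'\in\F_m\quad\Longrightarrow\quad T(Y)-T(Y')\in\F_{m-1/2}.
\end{equation}
Indeed, $\cE(Y-Y')\in\F_{m-1/2}$. The difference of the $p$-th terms is a sum of $p$-fold commutators with one entry in $\F_m$ and $p$ entries in $\F_{1/2}$, so it lies in $\F_{m-p/2}$.

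Let $Y_0=0$ and $Y_{j+1}=T(Y_j)$. Then $Y_1=W$, and $Y_{j+1}-Y_j\in\F_{\delta-j/2}$ by \eqref{contr}. Lemma \ref{borel} gives a Hermitian $Y$ with $Y-Y_j\in\F_{\delta-j/2}$ for all $j$. Therefore
\[
R':=F(Y)-\cN Y=\big(T(Y)-T(Y_j)\big)+(Y_{j+1}-Y)\in\F_{\delta-(j+1)/2}
\]
for all $j$, that is, $R'\in\F_{-\infty}$. Take
\[
\Sigma=\Gamma Y,\qquad Z_0=\langle Y+R'\rangle,\qquad G=\overline Y-\langle Y\rangle,\qquad R=R'-\langle R'\rangle.
\]
Then \eqref{reg} holds. Property \eqref{Zlip} follows from $Y-W\in\F_{\delta-1/2}\subset\F_0$. \qed

\section{KAM reducibility}\label{sec:kam}

In this section $0<h\le1$ and $0<\beta\le c_0$ are arbitrary, and constants do not depend on them. We use the norms \eqref{norm} and set
\[
\tau=d+2n+1,\qquad b_0=2\tau+2.
\]
We consider $L_0+V_0+R_0$, where $V_0$ and $R_0$ are Hermitian, are defined for $\om$ in a closed subset $\cO_0$ of the cube, and satisfy:
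\begin{itemize}
\item[({\bf A1})] $V_0=\langle V_0\rangle$, and in operator norm $\|V_0P_k\|\le c_0k/4$ and $\Lip(V_0P_k)\le1/8$ for all $k$;
\item[({\bf A2})] $\langle R_0\rangle=0$, and $\|R_0\|_b<\infty$ for all $b$.
\end{itemize}

\begin{theorem}[Reducibility]\label{thm:kam}
There is $\kappa_0>0$ such that, if $\kappa:=\beta^{-1}\|R_0\|_{b_0}\le\kappa_0$, the following holds. There is a closed set $\cO_\infty\subset\cO_0$ with $\meas(\cO_0\setminus\cO_\infty)\le C\beta h^{-2n}$. For $\om\in\cO_\infty$ there are a unitary $\Phi(\vphi)$ and a Hermitian $V_\infty=\langle V_\infty\rangle$ such that
\[
\Phi(L_0+V_0+R_0)\Phi^{-1}=L_0+V_\infty.
\]
For every $b\ge0$,
\begin{equation}\label{kamest}
\|\Phi^{\pm1}-\Id\|_b\le\exp\big(C_b\beta^{-1}\|R_0\|_{b+b_0}\big)-1,\qquad
\|V_\infty-V_0\|_b\le C_b\kappa\|R_0\|_b.
\end{equation}
\end{theorem}

\subsection{The KAM step}

\begin{lemma}\label{step}
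Let $N\ge1$. Let $V=\langle V\rangle$ and $R$ be Hermitian and defined on a closed set $\cO\subset\cO_0$. Assume that $R$ satisfies {\rm({\bf A2})} and that
\begin{equation}\label{hyp}
\|V-V_0\|_0\le\beta/8,\qquad 3\beta^{-1}\|R\|_{b_0,N}\le1.
\end{equation}
Then there is a closed set $\cO_+\subset\cO$ with $\meas(\cO\setminus\cO_+)\le C\beta h^{-2n}N^{-1}$, and on $\cO_+$ there are Hermitian $S$, $V_+$, $R_+$ such that
\[
e^{\ii S}(L_0+V+R)e^{-\ii S}=L_0+V_++R_+,\qquad V_+=\langle V_+\rangle,\qquad\langle R_+\rangle=0.
\]
For all $b\ge0$,
\begin{align}
\|S\|_b&\le3\beta^{-1}N^{-1}\|R\|_{b+b_0,N},\label{estS}\\
\|R_+\|_{b,2N}&\le(1+C_b\|S\|_0)\|R\|_{b,N},\label{estR}\\
\|V_+-V\|_b&\le C_b\|S\|_0\|R\|_{b,N}.\label{estV}
\end{align}
\end{lemma}

\begin{proof}
\emph{Small divisors.} Let $H_k$ be the restriction of $\Delta+V$ to $E_k$, and let $\mu_{k,j}(\om)$ be its eigenvalues in increasing order. By ({\bf A1}) and \eqref{hyp}, $\|VP_k\|\le c_0k/2$ and $\Lip H_k\le1/4$. Weyl's inequality for Hermitian matrices and \eqref{gap} give
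\[
\Lip\mu_{k,j}\le1/4,\qquad|\mu_{k,j}-\mu_{k',j'}|\ge c_0\ge\beta\quad(k\ne k').
\]
Let $\cO_+$ be the set of $\om\in\cO$ such that
\begin{equation}\label{mel}
|\om\cdot l+\mu_{k,j}-\mu_{k',j'}|\ge\beta N^{-\tau}
\end{equation}
for all $x=(l,k,k')\ne(0,k,k)$ with $w(x)\le2N$, and all $j,j'$. The conditions with $l=0$ always hold.

If $l\ne0$, the function $f(\om)=\om\cdot l+\mu_{k,j}-\mu_{k',j'}$ satisfies $|f(\om)-f(\om')|\ge\frac12|\om-\om'|$ whenever $\om-\om'$ is parallel to $l$. By Fubini's theorem, each condition removes a set of measure at most $C\beta N^{-\tau}$. Since $|l|\le2N$ and $k,k'\le2N/h$, there are at most $CN^{d+2n}h^{-2n}$ conditions, by \eqref{weyl}. This proves the measure estimate.

\smallskip
\emph{The generator.} Let $\Pi R$ consist of the blocks of $R$ with $w(x)\le2N$. The equation
\begin{equation}\label{kamhomo}
\ii[L_0+V,S]=\Pi R
\end{equation}
reads $\ii\,\cG_xS_x=(\Pi R)_x$, where $\cG_xX=(\om\cdot l)X+H_kX-XH_{k'}$. Put $S_x=-\ii\,\cG_x^{-1}R_x$ if $w(x)\le2N$ and $x\ne(0,k,k)$, and $S_x=0$ otherwise. Since $\langle R\rangle=0$, this solves \eqref{kamhomo}. It is the only solution supported on these indices, so it is Hermitian.

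The operator $\cG_x$ is self-adjoint for the Hilbert--Schmidt product, and its eigenvalues are the divisors in \eqref{mel}. Hence $\|\cG_x^{-1}\|\le\beta^{-1}N^\tau$. Also $\Lip\cG_x\le|l|+\frac12\le2N$, so the resolvent identity gives $\Lip\cG_x^{-1}\le2\beta^{-2}N^{2\tau+1}$. Thus
\[
|S_x|\le3\beta^{-1}N^{2\tau+1}|R_x|,
\]
and \eqref{estS} follows from \eqref{scale}. In particular $\|S\|_0\le1$.

\smallskip
\emph{The new remainder.} By \eqref{conj} and \eqref{kamhomo}, the conjugated operator is $L_0+V+(R-\Pi R)+\widetilde R$, where
\[
\widetilde R=(e^{\ad_{\ii S}}-1)R-\int_0^1(e^{t\,\ad_{\ii S}}-1)\Pi R\,dt.
\]
By \eqref{adbound} and \eqref{scale},
\[
\|\widetilde R\|_{b,2N}\le2\big(e^{2^{b+1}\|S\|_0}-1\big)\|R\|_{b,2N}\le C_b\|S\|_0\|R\|_{b,N}.
\]
On the blocks of $R-\Pi R$ we have $\max(w,2N)=w=\max(w,N)$. Hence
\[
\|R-\Pi R\|_{b,2N}\le\|R\|_{b,N}.
\]
Taking $V_+=V+\langle\widetilde R\rangle$ and $R_+=(R-\Pi R)+\widetilde R-\langle\widetilde R\rangle$ gives \eqref{estR} and \eqref{estV}.
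\end{proof}

\subsection{Iteration and convergence}

\begin{proof}[Proof of Theorem \ref{thm:kam}]
We apply Lemma \ref{step} with $N=2^\nu$, $\nu=0,1,\dots$, passing from $(\cO_\nu,V_\nu,R_\nu)$ to $(\cO_{\nu+1},V_{\nu+1},R_{\nu+1})$ with generator $S_\nu$. Write $r_\nu(b)=\|R_\nu\|_{b,2^\nu}$, so that $r_0(b_0)=\kappa\beta$. We show by induction that
\begin{equation}\label{ind}
r_\nu(b_0)\le2\kappa\beta,\qquad\|V_\nu-V_0\|_0\le\beta/8.
\end{equation}
For $\kappa\le1/6$ these bounds imply \eqref{hyp}. If they hold up to step $\nu$, then \eqref{estS} gives $\|S_j\|_0\le6\kappa2^{-j}$ for $j\le\nu$. So \eqref{estR} and \eqref{estV} give, for every $b$,
\begin{equation}\label{allb}
r_{\nu+1}(b)\le e^{12C_b\kappa}r_0(b),\qquad
\sum_{j\le\nu}\|V_{j+1}-V_j\|_b\le12C_b\kappa\,e^{12C_b\kappa}r_0(b).
\end{equation}
With $b=b_0$ and $\kappa_0$ small, this is \eqref{ind} at step $\nu+1$. Hence the iteration never stops, and \eqref{allb} holds for all $\nu$ and $b$.

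The set $\cO_\infty=\bigcap_\nu\cO_\nu$ satisfies the measure estimate. On it, for every $b$, the sequence $V_\nu-V_0$ converges in $\|\cdot\|_b$, and its limit satisfies the second bound in \eqref{kamest}. Moreover, with new constants,
\[
\|R_\nu\|_b\le2^{-\nu}r_\nu(b+1)\to0,\qquad
\sum_\nu\|S_\nu\|_b\le C_b\beta^{-1}\|R_0\|_{b+b_0}.
\]
Since $\|\cdot\|_b$ is an algebra norm, the unitary operators $\Phi_\nu=e^{\ii S_{\nu-1}}\cdots e^{\ii S_0}$ and their inverses converge, and the limits satisfy the first bound in \eqref{kamest}. By \eqref{op}, the sequences $\Phi_\nu^{\pm1}-\Id$, $V_\nu-V_0$ and $R_\nu$ converge in $C^\infty(\T^d,\A_{-\infty})$. We may therefore pass to the limit in $\Phi_\nu(L_0+V_0+R_0)\Phi_\nu^{-1}=L_0+V_\nu+R_\nu$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $\gamma$ and $h$ as in \eqref{param}, and apply Theorem \ref{thm:reg}. Put
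\[
V_0=\e Z_0,\qquad R_0=\e(\chi(hK)G+R),\qquad\beta=\gamma h^{2n},\qquad\eta=\e\gamma^{-1}h^{-3n-2}.
\]
In both cases of \eqref{param}, the value of $\theta$ gives
\begin{equation}\label{eta}
\e\gamma^{-1}\le\eta\le\eta h^{-\delta_-}=\e^{1-\alpha}.
\end{equation}

We check the hypotheses of Theorem \ref{thm:kam}. We have $\|V_0P_k\|\le C\e k^{1/2}$. Since $W$ does not depend on $\om$, \eqref{Zlip} gives $\Lip(V_0P_k)\le C\e\gamma^{-1}$. So ({\bf A1}) holds for small $\e$, and so does $\beta\le c_0$.

For ({\bf A2}), note that $\langle R_0\rangle=0$ and $\beta\le\gamma$. The blocks $|R_x|$ decay faster than any power of $|l|+k+k'$, uniformly in $\e$, so $\|R\|_b\le C_b$. The blocks of $\chi(hK)G$ vanish unless $k=k'\le2/h$. For these, $w(x)\le6+|l|$ and
\[
|G_x|\le C_a(1+|l|)^{-a}(k\dim E_k)^{1/2}\qquad\text{for every }a.
\]
The Cauchy--Schwarz inequality and \eqref{weyl} give
\begin{equation}\label{R0}
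\|R_0\|_b\le C_b\,\e h^{-1-n/2}.
\end{equation}
In particular $\kappa\le C\eta\le\kappa_0$ for $\e\le\e_0$, where $\e_0$ does not depend on $s$.

Theorem \ref{thm:kam} thus applies. We set
\[
\cO_\e=\cO_\infty,\qquad\Psi=\Phi e^{\ii S},\qquad\e Z=V_\infty,
\]
where $S=\e\gamma^{-1}\Sigma$ is the generator of Theorem \ref{thm:reg}. The excluded set has measure at most $C(\gamma+\beta h^{-2n})=2C\gamma$, which is \eqref{measure}. The operator $\Psi(\vphi)$ is unitary. The operator $Z$ is Hermitian and commutes with $K$. It belongs to $\A_\delta$, because $Z-Z_0\in\A_{-\infty}$ by \eqref{op}.

By \eqref{kamest} and \eqref{R0}, the norms $\|\Phi^{\pm1}-\Id\|_b$ and $\|Z-Z_0\|_b$ are at most $C_b\eta$. Then \eqref{op} and \eqref{eta} give, for every real $s$,
\[
\|\Phi^{\pm1}-\Id\|_{\cL(H^s,H^{s+\delta_-})}+\|Z-Z_0\|_{\cL(H^s,H^{s+\delta_-})}\le C_s\e^{1-\alpha}.
\]
The space $H^{s+\delta_-}$ embeds in both $H^s$ and $H^{s-\delta}$. Lemma \ref{flow}(i), applied to $\Sigma$ with $t=\pm\e\gamma^{-1}$, gives
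\[
\|e^{\pm\ii S}\|_{\cL(H^s)}\le1+C_s\e^{1-\alpha},\qquad
\|e^{\pm\ii S}-\Id\|_{\cL(H^s,H^{s-\delta})}\le C_s\e^{1-\alpha}.
\]
Now write
\[
\Psi-\Id=(\Phi-\Id)e^{\ii S}+(e^{\ii S}-\Id),\qquad
\Psi^{-1}-\Id=e^{-\ii S}(\Phi^{-1}-\Id)+(e^{-\ii S}-\Id).
\]
We obtain \eqref{estZ}--\eqref{estPsi2} for $s'=\pm s$, and then for $|s'|\le s$ by interpolation.

Finally, the identity $\Psi(L_0+\e W)\Psi^{-1}=L_0+\e Z$ says that
\[
\ii\,\om\cdot\pa_\vphi\Psi=(\Delta+\e Z)\Psi-\Psi(\Delta+\e W).
\]
By Lemma \ref{flow} and \eqref{op}, for every $s$ the operators $\Psi^{\pm1}$ are strongly continuous in $\vphi$ on $H^s$, and are $C^1$ with values in $\cL(H^s,H^{s-2})$. So for $v=\Psi(\om t)u$,
\[
(\ii\pa_t-\Delta-\e Z)v=\Psi(\om t)\big(\ii\pa_t-\Delta-\e W(\om t)\big)u.
\]
This proves the last assertion. \qed

\begin{remark}
On any Zoll manifold one can obtain commutation with $\Delta$ at a price. Let $U$ be a unitary operator which, on each $E_k$, sends an ordered eigenbasis of $\Delta+\e Z$ to an ordered eigenbasis of $\Delta$. Then $U\Psi$ reduces \eqref{LS} to an equation with a normal form $Z'$ such that $[Z',\Delta]=0$. By Weyl's inequality $\|Z'P_k\|\le\|ZP_k\|$, so \eqref{estZ} and \eqref{estPsi2} persist. But \eqref{estPsi} may be lost, and $Z'$ need not be pseudo-differential.
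\end{remark}

\appendix
\section{The two corrections are necessary}\label{app}

Let $\M=\mathbb S^2$ carry the metric $(1+\sigma(\cos\vartheta))^2d\vartheta^2+\sin^2\vartheta\,d\phi^2$. Here $\sigma$ is smooth and odd, $|\sigma|<1$, $\sigma(1)=0$ and $\sigma'(0)\ne0$. All geodesics are closed and have length $2\pi$ \cite[Ch.~4]{Bes}. We use one known fact: for this metric \emph{the principal symbol $q_0$ of $Q$ is not constant}. Maci\`a and Rivi\`ere derive this from a formula of Zelditch \cite{Zel} in the proof of \cite[Theorem 1.4]{MR}.

Since $[K,Q]=0$, the symbol $q_0$ is a function on the connected symplectic manifold of oriented geodesics. Choose a real function $a$ on that manifold with $\{q_0,a\}\not\equiv0$. Let $A=\overline A\in\A_0$ be Hermitian with principal symbol $a$, and let $B=KQ\in\A_1$. Then $[B,A]=K[Q,A]$ has order $0$ and nonzero principal symbol, so it is not compact. Denoting restriction to $E_k$ by an index $k$, and using operator norms, we get
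\begin{equation}\label{noncompact}
\|[B_k,A_k]\|\not\to0\qquad(k\to\infty).
\end{equation}

\begin{lemma}\label{obstr}
One cannot write $A_k=Y_k+[B_k,X_k]+o(1)$ as $k\to\infty$, with $[B_k,Y_k]=0$ and $X_k=o(1)$.
\end{lemma}

\begin{proof}
Let $f_k(t)=e^{\ii tB_k}A_ke^{-\ii tB_k}$, so that $\|f_k''\|\le\|\ad_B^2A\|\le C$. Given such a decomposition, $\int_0^T(f_k(t)-f_k(-t))\,dt\to0$ for each $T>0$. Indeed $Y_k$ cancels, and the commutator contributes a derivative in $t$ whose integral is $O(\|X_k\|)$. But the integral equals $T^2f_k'(0)+O(T^3)$. So $\limsup\|f_k'(0)\|\le CT$ for every $T>0$, which contradicts \eqref{noncompact}.
\end{proof}

\begin{proposition}
On this surface, for every $\delta\le1/2$, the conclusion of Theorem \ref{thm:main} becomes false, even for one fixed Sobolev index, in each of the following cases.
\begin{itemize}
\item[(a)] We take $\alpha=1/2$ and $W=K^\delta A$, and require $[Z,\Delta]=0$. It suffices here that $\cO_\e$ be nonempty.
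\item[(b)] We take any $\alpha\in(0,1)$, $d\ge2$ and $W=2\cos(\vphi_1-\vphi_2)K^\delta A$, and require \eqref{measure} with $\theta=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\Psi$ and $Z$ exist for all small $\e$. By \eqref{gap}, $K$ and $Q$ are functions of $\Delta$, so $Z$ commutes with $K$ in both cases. The flows of \eqref{LS} and \eqref{red} therefore preserve $E_k$, and $P_k\Psi(\om t)P_k$ intertwines their restrictions. Put
\[
X(t)=\e^{-1}k^{-\delta}P_k(\Psi(\om t)-\Id)P_k.
\]
Then
\[
\ii\dot X=[Q_k,X]+k^{-\delta}\big(Z_k-W_k(\om t)\big)+\e\big(Z_kX-XW_k(\om t)\big).
\]
By \eqref{estZ} and \eqref{estPsi}, $\|X\|\le C\e^{-\alpha}$ and the last term is $O(\e^{1-\alpha}k^\delta)$, uniformly in $t$, $k$ and $\om$. Below, a \emph{mean} is a limit point of the averages over $[0,T]$ as $T\to\infty$.

(a) Let $X_k$ be a mean of $X$. Averaging the equation gives
\[
A_k=k^{-\delta}Z_k+[B_k,k^{-1}X_k]+O(\e^{1/2}k^\delta),\qquad\|X_k\|\le C\e^{-1/2}.
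\]
For each large $k$ choose $\e=k^{-3/2}$. Then $k^{-1}X_k$ and the error are both $O(k^{-1/4})$, and $Z_k$ commutes with $B_k$. This contradicts Lemma \ref{obstr}.

(b) Let $\om\in\cO_\e$ with $\zeta:=\om_1-\om_2\ne0$, and let $X_k$ be a mean of $e^{-\ii\zeta t}X$. Then
\[
A_k=\zeta X_k+[Q_k,X_k]+O(\e^{1-\alpha}k^\delta).
\]
For $y\in\R$ let $\pi_y$ be the spectral projector of $\ad_{Q_k}$ at $y$. It is the mean of the maps $X\mapsto e^{-\ii ty}e^{\ii tQ_k}Xe^{-\ii tQ_k}$, so it does not increase operator norms. Hence
\begin{equation}\label{strip}
\|\pi_yA_k\|\le C\e^{-\alpha}|\zeta+y|+C\e^{1-\alpha}k^\delta.
\end{equation}
Put $m(y)=\sup_k\|\pi_yA_k\|$. Fix finitely many $y\in[-\frac12,\frac12]$ with $m(y)>0$, and for each of them a $k$ with $\|\pi_yA_k\|\ge m(y)/2$. For small $\e$, \eqref{strip} shows that, up to a null set, $\cO_\e$ avoids the strips $|\zeta+y|<m(y)\e^\alpha/(4C)$. These strips are disjoint for small $\e$. Each meets the cube in a set of measure at least $c\,m(y)\e^\alpha$, with $c>0$ independent of $y$. So \eqref{measure} with $\theta=1$ forces
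\[
\sum_{|y|\le1/2}m(y)<\infty.
\]
On the other hand, $|ky|^j\|\pi_yA_k\|\le\|\ad_B^jA\|\le C_j$ for all $j$. Thus $\pi_yA_k\to0$ for each $y\ne0$, and dominated convergence gives $\sum_{0<|y|\le1/2}\|\pi_yA_k\|\to0$. There are at most $(\dim E_k)^2\le Ck^4$ nonzero terms with $|y|>1/2$, and each is $O(k^{-5})$. Therefore $A_k=\pi_0A_k+o(1)$, which again contradicts Lemma \ref{obstr}.
\end{proof}

\end{document}
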